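\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dgm}{\mathrm{dgm}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Counting Anonymous Agents in $2n-1$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic task for identical agents communicating over a time-varying network is to determine their number $n$ and then halt. For connected undirected networks with one leader, the optimal number of rounds was known to lie between about $2n$ and $3n$. The known upper bounds were $(\ell^2+\ell+1)n$ for $\ell$ leaders, and $2^{O(n\log n)}$ for directed networks in which agents learn their outdegrees.

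What an agent has heard can be written as a \emph{formigram} in the sense of Kim and M\'emoli, that is, a time-varying partition of a time-varying set of agents. Its changes from round to round form a diagram of formal sums of clusters. Given a guess for the sizes of the clusters, we evaluate the diagram with a weight that compares the guess with the truth. Every entry then has the same sign, and an entry is nonzero for each round in which the guess is too small somewhere.

We deduce that $2n-1$ rounds suffice in all three settings, with polynomial message size and local computation. With one leader this is exactly optimal. With $\ell$ leaders it is within $\ell-1$ rounds of optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Sensor networks, robot swarms and opportunistic wireless networks consist of devices that may have no identifiers and whose links change over time. In the standard model of such systems \cite{KLO,MCS}, $n$ anonymous agents run one deterministic program in synchronous rounds, and an adversary chooses a connected communication graph for each round. A known number $\ell\geq1$ of the agents are marked as \emph{leaders}. The \emph{counting problem} asks every agent to output $n$. Its generalized form, which asks for the multiset of all inputs, is complete for the functions computable in this model \cite{DV22}.

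Di Luna and Viglietta \cite{DV22} introduced \emph{history trees} and showed that counting takes linear time. Their method makes the outputs \emph{stabilize} on the right answer within about $2n$ rounds, and this extends to several leaders \cite{DV23} and to directed networks \cite{Vig}. To \emph{halt}, however, an agent must exclude the existence of agents that it has not yet heard from. The known bounds for halting are larger, and in the directed case exponentially so (Table \ref{tab:bounds}). Closing these gaps is an open problem from this line of work; see \cite{DV22,DV23} and the survey \cite{Vig}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Network & Previous upper bound & Theorem \ref{thm:main} & Theorem \ref{thm:lower}\\ \hline
Undirected, one leader & $3n-2$ \ \cite{DV22} & $2n-1$ & $\geq 2n-1$\\ \hline
Undirected, $\ell$ leaders & $(\ell^2+\ell+1)n$ \ \cite{DV23} & $2n-1$ & $\geq 2n-\ell$\\ \hline
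Directed, one leader & $2^{O(n\log n)}$ \ \cite{Vig} & $2n-1$ & $\geq 2n-1$\\ \hline
\end{tabular}
\caption{\textbf{Rounds needed to count and halt.} In directed networks the agents learn their outdegrees (cf.\ Remark \ref{rem:assumptions}). The previous upper bounds are the best ones known to us.}
\label{tab:bounds}
\end{table}

Our \textbf{first} goal is to describe an agent's partial knowledge in a form that accounts for the agents it cannot see. This description can be phrased in terms of the formigrams of Kim and M\'emoli \cite{KM}, who summarized a time-varying subpartition by regarding its blocks as generators of a free abelian group and applying M\"obius inversion over time intervals. In the resulting diagram, a block cancels for as long as it neither splits nor loses members. Our \textbf{second} goal is to bound the time for which a wrong guess can look right. Kim and M\'emoli extract numbers from their diagrams by giving each block the value $1$. We give each block a value that measures the error of the guess on that block.

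\paragraph{Contributions.} We show that halting requires no more than $2n-1$ rounds in any of the settings of Table \ref{tab:bounds}.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item We define \emph{certificates}, which are guesses for the sizes of the blocks that an agent can check by itself. A certificate of total size $k$ can underestimate some block at no more than $k-1$ initial times, however large the network really is. See \textbf{Definition \ref{def:certificate}} and \textbf{Theorem \ref{thm:comparison}}.
\item We solve generalized counting in $2n-1$ rounds, for directed or undirected networks and any known number of leaders. All agents halt in the same round. See \textbf{Theorem \ref{thm:main}}.
\item We show that $2n-\ell$ rounds are necessary, so the optimum for one leader is exactly $2n-1$. See \textbf{Theorem \ref{thm:lower}}.
\end{itemize}
Two further results come from the same proofs.
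\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item If the agents know only an upper bound $L$ on $\ell$, they compute the exact input frequencies and an upper bound on $n$ in at most $2\lceil L/\ell\rceil n-1$ rounds. See \textbf{Theorem \ref{thm:main}}.
\item If only unions of $\tau$ consecutive graphs are connected, both bounds are multiplied by $\tau$. See \textbf{Corollary \ref{cor:union}} and \textbf{Theorem \ref{thm:lower}}.
\end{itemize}

\paragraph{Other related work.} Counting in anonymous dynamic networks was studied by Michail, Chatzigiannakis and Spirakis \cite{MCS}. Di Luna and Baldoni gave an exponential-time halting algorithm \cite{DB}, and Kowalski and Mosteiro gave polynomial-time algorithms for one leader \cite{KoM1} and for several \cite{KoM2}.

Several of our ingredients are borrowed. The views in Section \ref{sec:views} are the history-tree views of \cite{DV22}, with outdegrees added as in \cite{Vig}. Their static predecessors appear in \cite{YK,BV}. Recovering class sizes from linear equations at a round without branching (Corollary \ref{cor:rigid}) is the basis of the stabilizing algorithms of \cite{DV22,DV23,Vig}. Lemma \ref{lem:growth} and its use as a stopping rule go back to Kuhn, Lynch and Oshman \cite{KLO}. A lower bound of $2n-4$ rounds is proved in \cite{DV22}, and lower bounds for several leaders appear in \cite{DV23}. We include Theorem \ref{thm:lower} because it gives the exact additive constant.

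The new ingredient is the comparison argument of Section \ref{sec:compare}. It sums round-to-round changes, which we write in the notation of \cite{KM}, which builds on the maximal groups of Buchin et al.\ \cite{BBKSS} and on the use of M\"obius inversion \cite{Rota} in persistence by Patel \cite{Patel}.

\paragraph{Outline.} Section \ref{sec:prelim} recalls the model and some definitions from \cite{KM}. Section \ref{sec:views} associates a formigram to an agent's view and computes its diagram. Section \ref{sec:compare} contains the main argument. Section \ref{sec:algorithm} gives the algorithm, Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Section \ref{sec:model} fixes the model of computation. Section \ref{sec:formigrams} recalls formigrams and their diagrams in discrete time.

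\subsection{Anonymous dynamic networks}\label{sec:model}

\begin{definition}[Dynamic networks]
A \emph{dynamic network} consists of a set $X$ of $n$ agents, an input $\lambda(x)$ for each $x\in X$, and a sequence $G_1,G_2,\ldots$ of finite directed multigraphs on $X$, with loops allowed. One bit of the input says whether the agent is a \emph{leader}. The network is \emph{connected} if every $G_t$ is strongly connected. An undirected network is the special case in which every non-loop edge is a pair of opposite arcs. A loop is a single arc.
\end{definition}

All agents run the same deterministic algorithm, starting at time $0$ from a state determined by their input. In round $t\geq1$, each agent sends one message, determined by its state, along all of its outgoing arcs in $G_t$. It then computes its state at time $t$ from its previous state, the multiset of messages it received, and its outdegree in $G_t$. An agent \emph{halts} by irrevocably producing an output.

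An algorithm solves \emph{counting} in $f(n)$ rounds if, in every connected network with $n$ agents and the prescribed number $\ell$ of leaders, every agent has halted with output $n$ by time $f(n)$. In \emph{generalized counting} the output is the multiset of inputs.

\begin{remark}\label{rem:assumptions}
In an undirected network the outdegree equals the number of messages received, so the model is the one of \cite{DV22,DV23}. In a directed network the outdegree is learned only after sending. Some such information is necessary. Indeed, place the non-leaders on a directed cycle, and let a single leader send to all of them and hear from one of them. Without outdegrees, the states of the agents do not depend on the length of the cycle.
\end{remark}

\subsection{Formigrams and their diagrams}\label{sec:formigrams}

A \emph{subpartition} of $X$ is a set of disjoint nonempty subsets of $X$, called \emph{blocks}. We write $P\leq Q$ if every block of $P$ is contained in a block of $Q$. Subpartitions form a lattice under this order. We identify a subpartition with the sum of its blocks in the free abelian group $\Z\pow(X)$ generated by the subsets of $X$.

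A \emph{formigram} over $\{0,\ldots,T\}$ is a sequence $\theta(0),\ldots,\theta(T)$ of subpartitions in which the times at which any given agent is present form an interval.

\begin{definition}[Meet-rank function and diagram \cite{KM}]\label{def:dgm}
For $0\leq i\leq j\leq T$, put $\rk[i,j]:=\bigwedge_{t=i}^{j}\theta(t)\in\Z\pow(X)$. Put $\rk[i,j]:=0$ if $i<0$ or $j>T$. The \emph{diagram} of $\theta$ is the M\"obius inversion of $\rk$ over the poset of intervals:
\[
\dgm[i,j]:=\rk[i,j]-\rk[i-1,j]-\rk[i,j+1]+\rk[i-1,j+1].
\]
\end{definition}

Kim and M\'emoli showed that this diagram records the \emph{maximal groups} of $\theta$. These are the sets of agents that stay in one block over an interval, where neither the set nor the interval can be enlarged. They also defined the \emph{silhouette} of a diagram, its image under the homomorphism $\Z\pow(X)\to\Z$ that sends each generator to $1$. We will use a different homomorphism (Definition \ref{def:slack}).

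\section{From views to formigrams}\label{sec:views}

In this section we describe what an agent can know at a given time, and we separate this from the quantities that it cannot observe.

\subsection{Histories and views}

\begin{definition}[Histories]
The \emph{history} $h_t(y)$ of an agent $y$ at time $t$ is defined by $h_0(y):=\lambda(y)$ and
\[
h_{t}(y):=\bigl(h_{t-1}(y),\ \text{the multiset of the }h_{t-1}(z)\text{ over all arcs }z\to y\text{ of }G_t,\ \text{the outdegree of }y\text{ in }G_t\bigr).
\]
For a history $c$ at a time $t\geq1$, we write $p(c)$ for its first entry, $m(c,u)$ for the multiplicity of $u$ in its second entry, and $d(c)$ for its third entry.
\end{definition}

By induction on $t$, the state of an agent under any algorithm is a function of its history. Conversely, agents can compute their histories by sending them in every round.

\begin{definition}[Views]
The \emph{view} of an agent $x$ at time $T$ is the smallest set $V$ of histories that contains $h_T(x)$ and that contains, along with any history $c$ of positive time, both $p(c)$ and every $u$ with $m(c,u)>0$. Its elements are called \emph{nodes}, and $V_t$ is the set of nodes of time $t$.

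The \emph{children} of $u\in V_t$ are the nodes $c\in V_{t+1}$ with $p(c)=u$. If $u$ has exactly one child, we denote it by $c_u$. The \emph{descendants} of $u$ are $u$ itself and the descendants of its children. For $t<T$, let $\Gamma_t$ be the digraph on $V_t$ with an arc $u\to p(c)$ whenever $c\in V_{t+1}$ and $m(c,u)>0$.
\end{definition}

All of these data are known to $x$.

\begin{convention}\label{con:fixed}
Until the end of Section \ref{sec:compare}, we fix a connected network with $n$ agents and $\ell\geq1$ leaders, an integer $L\geq\ell$, and the view $V$ of one agent at one time $T$.
\end{convention}

\subsection{The formigram of a view}

For $u\in V_t$, let $B(u):=\{y\in X:h_t(y)=u\}$, and call $w(u):=\abs{B(u)}\geq1$ the \emph{weight} of $u$. Put
\[
\theta(t):=\{B(u):u\in V_t\},\qquad X_t:=\bigcup_{u\in V_t}B(u).
\]
The blocks of the children of $u$ are disjoint subsets of $B(u)$. Hence $\theta(0)\geq\theta(1)\geq\cdots\geq\theta(T)$, and $\theta$ is a formigram. The observer knows how the blocks are nested, but it knows neither their weights nor whether $X_t=X$.

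\begin{lemma}[cf.\ \cite{KLO}]\label{lem:growth}
For $0\leq t\leq T$, we have $\abs{X_t}\geq\min\{n,\,T-t+1\}$.
\end{lemma}

\begin{proof}
The set $X_T$ contains the observer. For $t<T$, the set $X_t$ contains $X_{t+1}$ and the tail of every arc of $G_{t+1}$ whose head lies in $X_{t+1}$. Since $G_{t+1}$ is strongly connected, either $X_{t+1}=X$ or $\abs{X_t}\geq\abs{X_{t+1}}+1$.
\end{proof}

For a node $u$, define
\[
\delta(u):=B(u)-\sum_{c\text{ child of }u}B(c)\ \in\ \Z\pow(X).
\]
Thus $\delta(u)=0$ if and only if $u$ has exactly one child and $B(c_u)=B(u)$. For all other nodes $u\in V_t$, the set $B(u)$ is a maximal group over $[0,t]$.

\begin{proposition}[Diagram of a view]\label{prop:diagram}
We have $\dgm[i,j]=0$ for $i>0$, and $\dgm[0,t]=\sum_{u\in V_t}\delta(u)$ for $t<T$. For every $s\leq T$,
\begin{equation}\label{eq:inversion}
\theta(s)=\theta(0)-\sum_{t<s}\dgm[0,t].
\end{equation}
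\end{proposition}

\begin{proof}
Since $\theta$ is decreasing, $\rk[i,j]=\theta(j)$. The four terms in Definition \ref{def:dgm} therefore cancel when $i>0$. When $i=0$ and $j=t<T$, they give $\theta(t)-\theta(t+1)=\sum_{u\in V_t}\delta(u)$. Summing over $t<s$ proves (\ref{eq:inversion}).
\end{proof}

The next lemma lists the constraints that the network places on the weights.

\begin{lemma}\label{lem:true}
Let $t<T$ and $u\in V_t$.
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item\label{it:sub} We have $w(u)\geq\sum_{c\text{ child of }u}w(c)$.
\item\label{it:messages} If $\delta(u)=0$, then $d(c_u)\,w(u)\geq\sum_{c\in V_{t+1}}m(c,u)\,w(c)$.
\item\label{it:complete} If $X_{t+1}=X$, then equality holds in \ref{it:sub} and \ref{it:messages}, and $\Gamma_t$ is strongly connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of the children of $u$ partition $B(u)\cap X_{t+1}$. This proves \ref{it:sub}, with equality when $X_{t+1}=X$.

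If $\delta(u)=0$, every agent of $B(u)$ has history $c_u$ at time $t+1$. Hence exactly $d(c_u)w(u)$ arcs of $G_{t+1}$ have their tail in $B(u)$. The right-hand side of \ref{it:messages} counts those whose head lies in $X_{t+1}$. This proves \ref{it:messages}, with equality when $X_{t+1}=X$.

Finally, if $X_{t+1}=X$, then $\Gamma_t$ is obtained from the strongly connected digraph $G_{t+1}$ by contracting the blocks of $\theta(t)$ and merging parallel arcs.
\end{proof}

\begin{example}\label{ex:path}
Consider the static undirected path $x_1x_2x_3x_4$ with a loop at $x_4$, in which $x_1$ is the only leader. The view of $x_1$ at time $T=4$ has
\[
\theta(0)=\{x_1|x_2x_3x_4\},\qquad\theta(1)=\{x_1|x_2|x_3x_4\},\qquad\theta(2)=\{x_1|x_2|x_3\},
\]
where bars separate blocks. Hence $\dgm[0,0]=\{x_2x_3x_4\}-\{x_2\}-\{x_3x_4\}$ and $\dgm[0,1]=\{x_3x_4\}-\{x_3\}$. The first entry records a split, which $x_1$ can see. The second records a loss, which it cannot see.
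\end{example}

\section{Comparing weights}\label{sec:compare}

In Section \ref{sec:certificates} we define the guesses that an agent will test. In Section \ref{sec:minimum} we prove a minimum principle for the ratio of two weightings. In Section \ref{sec:slack} we evaluate the diagram of a view so as to compare a guess with the true weights.

\subsection{Certificates}\label{sec:certificates}

\begin{definition}[Certificates]\label{def:certificate}
Let $1\leq k\leq T+1$. A \emph{certificate of size $k$} for the view $V$ consists of an integer $s$ with $0\leq s\leq k-1$ and a function $a$ from $V_0\cup\cdots\cup V_s$ to the positive integers, satisfying the following.
\begin{enumerate}[label=(C\arabic*),itemsep=0ex]
\item\label{C1} For $t<s$ and $u\in V_t$, we have $a(u)=\sum_{c\text{ child of }u}a(c)$. The values of $a$ on $V_0$ sum to $k$, and its values on the leader nodes of $V_0$ sum to at least $L$.
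\item\label{C2} For $t<s$ and every $u\in V_t$ with exactly one child, $d(c_u)\,a(u)=\sum_{c\in V_{t+1}}m(c,u)\,a(c)$.
\item\label{C3} For $t<s$, the digraph $\Gamma_t$ is strongly connected.
\item\label{C4} We have $\abs{V_{k-1}}\geq\abs{V_s}+(k-1-s)$, and every $u\in V_s$ has at most $a(u)$ descendants in $V_{k-1}$.
\item\label{C5} Either $s=0$ or $\abs{V_{s-1}}=\abs{V_s}$.
\end{enumerate}
\end{definition}

These conditions involve only $L$ and the levels $V_0,\ldots,V_{k-1}$, so the observer can check them. By \ref{C1}, every node of time less than $s$ has a child, and the values of $a$ sum to $k$ on each of $V_0,\ldots,V_s$. We do not assume that a certificate comes from any network.

\subsection{A minimum principle}\label{sec:minimum}

\begin{lemma}\label{lem:minimum}
Let $t<T$, and suppose that $\Gamma_t$ is strongly connected. Let $a,b:V_t\cup V_{t+1}\to\R$ be positive. Let $\rho$ be the minimum of $b/a$ on $V_t$, and let $S\subset V_t$ be the set on which it is attained. Assume the following.
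\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item Every $u\in S$ has exactly one child, and
\[
d(c_u)\,a(u)=\sum_{c\in V_{t+1}}m(c,u)\,a(c),\qquad d(c_u)\,b(u)\geq\sum_{c\in V_{t+1}}m(c,u)\,b(c).
\]
\item Every $c\in V_{t+1}$ satisfies $b(c)\geq\rho\,a(c)$, with equality only if $p(c)\in S$.
\end{enumerate}
Then $S=V_t$.
\end{lemma}

\begin{proof}
Let $u\in S$. Subtract $\rho$ times the equation in (i) from the inequality in (i). Since $b(u)=\rho\,a(u)$, we obtain
\[
0\geq\sum_{c\in V_{t+1}}m(c,u)\bigl(b(c)-\rho\,a(c)\bigr).
\]
By (ii), all terms are nonnegative, so all of them vanish. Again by (ii), $m(c,u)>0$ implies $p(c)\in S$. Thus no arc of $\Gamma_t$ leaves the nonempty set $S$.
\end{proof}

Suppose that $p:V_{t+1}\to V_t$ is a bijection. We then consider the following homogeneous linear system in unknowns $b(u)$:
\begin{equation}\label{eq:system}
d(c_u)\,b(u)=\sum_{v\in V_t}m(c_v,u)\,b(v)\qquad(u\in V_t).\tag{$E_t$}
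\end{equation}

\begin{corollary}[cf.\ \cite{DV22,Vig}]\label{cor:rigid}
Suppose that $p:V_{t+1}\to V_t$ is a bijection, that $\Gamma_t$ is strongly connected, and that (\ref{eq:system}) has a positive solution $a$. Then every real solution is a multiple of $a$.
\end{corollary}

\begin{proof}
If $b$ is a solution, then $a+\varepsilon b$ is a positive solution for small $\varepsilon>0$. Extend $a$ and $a+\varepsilon b$ to $V_{t+1}$ by giving each node the value of its parent. Lemma \ref{lem:minimum} shows that their ratio is constant.
\end{proof}

\subsection{The slack of a certificate}\label{sec:slack}

In the rest of this section, $(s,a)$ is a certificate of size $k$.

\begin{definition}[Slack]\label{def:slack}
A node $u$ of time at most $s$ is \emph{safe} if $w(u)\leq a(u)$, and \emph{unsafe} otherwise. Its \emph{slack} is
\[
\sigma(u):=\max\{0,\ a(u)-w(u)+1\}.
\]
\end{definition}

Since $a$ and $w$ take integer values, the slack is a positive integer at safe nodes and is zero at unsafe nodes.

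The slack of $u$ depends only on the set $B(u)$. Indeed, suppose that two distinct nodes have the same block. Then one is a descendant of the other, and each step between them passes to an only child, so \ref{C1} gives them the same value of $a$. Hence $B(u)\mapsto\sigma(u)$ defines a homomorphism $\sigma:\Z\pow(X)\to\Z$, which we take to be zero on all other generators.

The first property of this homomorphism is that it gives the whole diagram one sign.

\begin{proposition}\label{prop:sign}
Let $t<s$ and $u\in V_t$. Then $\sigma(\delta(u))\leq0$. If equality holds and $u$ is safe, then $\delta(u)=0$. If equality holds and $u$ is unsafe, then all children of $u$ are unsafe.
\end{proposition}

\begin{proof}
If $u$ is unsafe, then $\sigma(\delta(u))=-\sum_c\sigma(c)$, where $c$ runs over the children of $u$. The claims follow.

Let $u$ be safe. Let $\kappa\geq1$ be its number of children, and let $\eta:=w(u)-\sum_cw(c)$, which is nonnegative by Lemma \ref{lem:true} \ref{it:sub}. By \ref{C1},
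\[
\sum_c\sigma(c)\ \geq\ \sum_c\bigl(a(c)-w(c)+1\bigr)\ =\ a(u)-w(u)+\eta+\kappa\ =\ \sigma(u)+\eta+(\kappa-1).
\]
Hence $\sigma(\delta(u))\leq-\eta-(\kappa-1)\leq0$. Equality forces $\eta=0$ and $\kappa=1$, which means that $\delta(u)=0$.
\end{proof}

\begin{corollary}\label{cor:safe}
For every $t\leq s$, we have $\sigma(\theta(t))\geq1$. In particular, $V_t$ contains a safe node.
\end{corollary}

\begin{proof}
On the leader nodes of $V_0$, the values of $a$ sum to at least $L\geq1$, and those of $w$ sum to at most $\ell\leq L$. Hence one of these nodes is safe, and $\sigma(\theta(0))\geq1$. Now apply $\sigma$ to (\ref{eq:inversion}) and use Proposition \ref{prop:sign}.
\end{proof}

The second property is that an underestimate at time $t$ is always detected by the diagram.

\begin{proposition}\label{prop:strict}
If $t<s$ and $V_t$ contains an unsafe node, then $\sigma(\dgm[0,t])\leq-1$.
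\end{proposition}

\begin{proof}
Suppose not. By Propositions \ref{prop:diagram} and \ref{prop:sign}, $\sigma(\delta(u))=0$ for every $u\in V_t$. Therefore:
\begin{enumerate}[label=(\alph*),itemsep=0ex]
\item every safe $u\in V_t$ has $\delta(u)=0$, so it has exactly one child, with the same values of $w$ and $a$;
\item every child $c$ of an unsafe node of $V_t$ has $w(c)>a(c)$.
\end{enumerate}
We apply Lemma \ref{lem:minimum} with $b=w$. The digraph $\Gamma_t$ is strongly connected by \ref{C3}. By Corollary \ref{cor:safe}, $\rho\leq1$, so the nodes of $S$ are safe. Hypothesis (i) of the lemma now follows from (a), \ref{C2} and Lemma \ref{lem:true} \ref{it:messages}.

For hypothesis (ii), let $c\in V_{t+1}$. If $p(c)$ is safe, then $w/a$ takes the same value at $c$ as at $p(c)$, by (a). If $p(c)$ is unsafe, then $w(c)/a(c)>1\geq\rho$, by (b). So (ii) holds.

The lemma gives $S=V_t$. Thus every node of $V_t$ is safe, a contradiction.
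\end{proof}

\begin{theorem}[Comparison]\label{thm:comparison}
If $(s,a)$ is a certificate of size $k$, then for some $t\leq s$ all nodes of $V_t$ are safe. For this $t$, we have $\abs{X_t}\leq k$.
\end{theorem}

\begin{proof}
Suppose that each of $V_0,\ldots,V_s$ contains an unsafe node. Apply $\sigma$ to (\ref{eq:inversion}). Corollary \ref{cor:safe} and Proposition \ref{prop:strict} give
\begin{equation}\label{eq:slack}
\sum_{u\in V_s}\sigma(u)=\sigma(\theta(s))\geq s+1.
\end{equation}

A node $u\in V_s$ has at most $w(u)$ descendants in $V_{k-1}$, since their blocks are disjoint nonempty subsets of $B(u)$. By \ref{C4}, it also has at most $a(u)$ such descendants. Note that $\min\{a(u),w(u)\}$ equals $a(u)-\sigma(u)+1$ if $u$ is safe, and equals $a(u)-\sigma(u)$ if $u$ is unsafe. At most $\abs{V_s}-1$ nodes of $V_s$ are safe, so (\ref{eq:slack}) yields
\[
\abs{V_{k-1}}\ \leq\ \sum_{u\in V_s}\min\{a(u),w(u)\}\ \leq\ k-(s+1)+\abs{V_s}-1.
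\]
This contradicts the inequality in \ref{C4}.

Hence all nodes of some $V_t$ with $t\leq s$ are safe, and $\abs{X_t}=\sum_{u\in V_t}w(u)\leq\sum_{u\in V_t}a(u)=k$.
\end{proof}

\begin{example}
Return to Example \ref{ex:path} with $L=1$, $k=3$ and $s=2$. Give the block $\{x_2x_3x_4\}$ the value $a=2$, and give all other blocks of $\theta(0),\theta(1),\theta(2)$ the value $1$. This is a certificate. Its values are the true weights in the path with three agents and a loop at the far end, whose leader has the same view at time $4$ (cf.\ Section \ref{sec:lower}).

The blocks $\{x_2x_3x_4\}$ and $\{x_3x_4\}$ are unsafe, and each singleton has slack $1$. So $\sigma(\dgm[0,0])=\sigma(\dgm[0,1])=-1$, and all nodes of $V_2$ are safe. The certificate has size $3$ although there are four agents. Proposition \ref{prop:sound} shows that this can no longer happen one round later.
\end{example}

\section{Counting in $2n-1$ rounds}\label{sec:algorithm}

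We first show that a certificate is correct once enough time has passed. We then show how to find one.

\subsection{Certificates are eventually correct}

\begin{proposition}\label{prop:sound}
In the setting of Convention \ref{con:fixed}, let $(s,a)$ be a certificate of size $k$, and suppose that $T\geq2k-1$. Then $n\leq k$, we have $X_0=X$, and $w(u)/n=a(u)/k$ for every $u\in V_0$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:comparison} gives $t\leq k-1$ with $\abs{X_t}\leq k$. Since $T-t+1\geq k+1$, Lemma \ref{lem:growth} forces $n\leq k$. The same lemma now shows that $X_j=X$ for all $j\leq k-1$.

Suppose that $s\geq1$. By \ref{C1} and \ref{C5}, the map $p:V_s\to V_{s-1}$ is a bijection. The function $a$ solves $(E_{s-1})$ by \ref{C1} and \ref{C2}, and $w$ solves it by Lemma \ref{lem:true} \ref{it:complete}. By Corollary \ref{cor:rigid}, $w$ and $a$ are proportional on $V_{s-1}$. At all earlier times both functions are additive over children, so they are proportional on $V_0$. Their sums on $V_0$ are $n$ and $k$, which proves the claim.

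Suppose that $s=0$. By \ref{C4}, $n\geq\abs{V_{k-1}}\geq\abs{V_0}+k-1$. Since $n\leq k$, we get $n=k$ and $\abs{V_0}=1$, and the claim again holds.
\end{proof}

\subsection{The algorithm}

In every round, each agent sends its view and computes its new view. At each odd time $T=2k-1$, it also carries out the following test.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*,itemsep=0ex]
\item Let $s\leq k-1$ be the least nonnegative integer with $\abs{V_s}<\abs{V_{s+1}}<\cdots<\abs{V_{k-1}}$.
\item If $s=0$ and $V_0$ has a single node, give that node the value $a=k$.

If $s\geq1$, the map $p:V_s\to V_{s-1}$ is a bijection, and $(E_{s-1})$ has exactly one solution with sum $k$, let $a$ be this solution. Copy it to $V_s$, and extend it to earlier times by summing over children.

In all other cases the test fails.
\item If $(s,a)$ is a certificate of size $k$, halt, and output $k$ together with the fraction $a(u)/k$ for each input $u\in V_0$. Otherwise the test fails.
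\end{enumerate}

\begin{theorem}\label{thm:main}
Run this algorithm in a connected dynamic network, directed or undirected, with $n$ agents and $\ell$ leaders, where $1\leq\ell\leq L$. Then all agents halt at the same time $2k-1$, where
\[
n\leq k\leq\lceil L/\ell\rceil\,n,
\]
and each of them outputs $k$ and the exact fraction of agents holding each input. In particular, if $L=\ell$, then $k=n$, and the algorithm solves generalized counting in $2n-1$ rounds.

The message size and the local running time are polynomial in $k$, in the length of the inputs, and in the logarithm of the largest degree.
\end{theorem}

\begin{proof}
Consider the first time $2k-1$ at which some agent passes the test. By Proposition \ref{prop:sound}, $n\leq k$ and the output of that agent is correct. By Lemma \ref{lem:growth}, in the view of \emph{every} agent at this time, the levels $V_0,\ldots,V_{k-1}$ consist of all histories that occur at those times. The test depends only on these levels. So all agents pass it together and give the same output.

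We next show that the test succeeds for $k=qn$, where $q:=\lceil L/\ell\rceil$, unless it has succeeded earlier. At time $2k-1$, Lemma \ref{lem:growth} gives $X_t=X$ for all $t\leq k-1$. Hence $\abs{V_0}\leq\cdots\leq\abs{V_{k-1}}\leq n$. The integer $s$ of Step 1 therefore satisfies \ref{C5} and the inequality in \ref{C4}. The function $qw$ satisfies the rest of \ref{C4}, because $u$ has at most $w(u)$ descendants at any time. It satisfies \ref{C1}, \ref{C2} and \ref{C3} by Lemma \ref{lem:true} \ref{it:complete} and the inequality $q\ell\geq L$. So $(s,qw)$ is a certificate of size $k$.

It remains to see that Step 2 computes $qw$. If $s\geq1$, this follows from Corollary \ref{cor:rigid}. If $s=0$, then $\abs{V_0}+k-1\leq\abs{V_{k-1}}\leq n\leq k$. So $V_0$ has a single node, at which $qw$ takes the value $k$.

Finally, a view has at most $n$ nodes at each of at most $2k$ times. It is stored as this list of nodes together with $p$, $m$ and $d$. Views are merged by identifying equal nodes in order of increasing time, as in \cite{DV22}. The test requires one linear system in at most $n$ unknowns, and at most $k$ checks of strong connectivity.
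\end{proof}

A network is \emph{$\tau$-union-connected} if the union of any $\tau$ consecutive graphs is strongly connected. This is the disconnected setting of \cite{DV23}.

\begin{corollary}\label{cor:union}
If $\tau$ and $\ell\geq1$ are known, generalized counting in $\tau$-union-connected networks can be solved in $\tau(2n-1)$ rounds.
\end{corollary}

\begin{proof}
Divide time into batches of $\tau$ rounds. During a batch, each agent repeats one message, collects all messages that it receives, and adds up its outdegrees. This simulates one round on the multigraph union of the batch, which is strongly connected. Apply Theorem \ref{thm:main} to the simulated network.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we show that Theorem \ref{thm:main} and Corollary \ref{cor:union} cannot be improved when there is one leader. For $n\geq\ell$, let $P_n$ be the static undirected path $x_1x_2\cdots x_n$ with a loop at $x_n$. Its leaders are $x_1,\ldots,x_\ell$, and the inputs carry no other information.

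\begin{theorem}\label{thm:lower}
Let $n\geq\ell\geq1$. Every algorithm that solves counting in connected undirected networks with $\ell$ leaders takes at least $2n-\ell$ rounds on $P_n$. For $\tau$-union-connected networks, the corresponding lower bound is $\tau(2n-\ell)$.
\end{theorem}

\begin{proof}
We compare $P_n$ with $P_{n+1}$. Let $\beta_t$ be the history at time $t$ of an agent in a static cycle of non-leaders. In both paths, every non-leader has two incoming and two outgoing arcs. By induction on $t$, in both paths,
\begin{equation}\label{eq:blank}
h_t(x_i)=\beta_t\qquad\text{whenever }t<i-\ell.
\end{equation}

We claim that for $i\leq n$ and $t\leq2n-\ell-i$, the agent $x_i$ has the same history at time $t$ in both networks. This is clear for $t=0$. Let $t\geq1$, and assume the claim at time $t-1$. If $i<n$, the induction hypothesis applies to $x_i$ and to all of its neighbors. If $i=n$, it applies to $x_n$ and to $x_{n-1}$. The remaining message received by $x_n$ comes from $x_n$ in one network and from $x_{n+1}$ in the other. Since $t-1<n-\ell$, equation (\ref{eq:blank}) shows that both senders have history $\beta_{t-1}$. The outdegrees agree in all cases, so the claim follows.

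Thus $x_1$ behaves identically in $P_n$ and $P_{n+1}$ through time $2n-\ell-1$. If it halted with output $n$ by then, it would be wrong in $P_{n+1}$.

For the last statement, use the path in the rounds divisible by $\tau$ and the graph without arcs in all other rounds. The same induction applies with $t$ counting the rounds in which the path is present.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Anonymous agents with a known positive number of leaders can compute the multiset of their inputs and halt after $2n-1$ rounds, even when links are directed. The proof rests on two properties of the diagram of a view:
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item when evaluated with the slack of a certificate, all of its entries have the same sign;
\item each time at which the certificate is too small somewhere contributes a nonzero entry.
\end{enumerate}
Neither property depends on the size of the unseen part of the network.

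Two additive gaps remain. For $\ell>1$, we have only shown that the optimal number of rounds lies between $2n-\ell$ and $2n-1$. Also, our exact lower bound uses a loop. For simple graphs with one leader, the optimum lies between the bound $2n-4$ of \cite{DV22} and $2n-1$. It would also be interesting to know whether the slack can speed up halting when messages are limited to $O(\log n)$ bits.

\begin{thebibliography}{99}

\bibitem{BV}
P.~Boldi and S.~Vigna.
\newblock Fibrations of graphs.
\newblock {\em Discrete Mathematics}, 243:21--66, 2002.

\bibitem{BBKSS}
K.~Buchin, M.~Buchin, M.~van Kreveld, B.~Speckmann, and F.~Staals.
\newblock Trajectory grouping structure.
\newblock {\em Journal of Computational Geometry}, 6(1):75--98, 2015.

\bibitem{DB}
G.~A. Di~Luna and R.~Baldoni.
\newblock Non trivial computations in anonymous dynamic networks.
\newblock In {\em International Conference on Principles of Distributed Systems (OPODIS)}, 2015.

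\bibitem{DV22}
G.~A. Di~Luna and G.~Viglietta.
\newblock Computing in anonymous dynamic networks is linear.
\newblock In {\em IEEE Symposium on Foundations of Computer Science (FOCS)}, 2022.

\bibitem{DV23}
G.~A. Di~Luna and G.~Viglietta.
\newblock Optimal computation in leaderless and multi-leader disconnected anonymous dynamic networks.
\newblock In {\em International Symposium on Distributed Computing (DISC)}, 2023.

\bibitem{KM}
W.~Kim and F.~M\'emoli.
\newblock Extracting persistent clusters in dynamic data via {M}\"obius inversion.
\newblock arXiv:1712.04064.

\bibitem{KoM1}
D.~R. Kowalski and M.~A. Mosteiro.
\newblock Polynomial counting in anonymous dynamic networks with applications to anonymous dynamic algebraic computations.
\newblock {\em Journal of the ACM}, 67(2), 2020.

\bibitem{KoM2}
D.~R. Kowalski and M.~A. Mosteiro.
\newblock Polynomial anonymous dynamic distributed computing without a unique leader.
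\newblock {\em Journal of Computer and System Sciences}, 123, 2022.

\bibitem{KLO}
F.~Kuhn, N.~Lynch, and R.~Oshman.
\newblock Distributed computation in dynamic networks.
\newblock In {\em ACM Symposium on Theory of Computing (STOC)}, 2010.

\bibitem{MCS}
O.~Michail, I.~Chatzigiannakis, and P.~G. Spirakis.
\newblock Naming and counting in anonymous unknown dynamic networks.
\newblock In {\em Stabilization, Safety, and Security of Distributed Systems (SSS)}, 2013.

\bibitem{Patel}
A.~Patel.
\newblock Generalized persistence diagrams.
\newblock {\em Journal of Applied and Computational Topology}, 1(3):397--419, 2018.

\bibitem{Rota}
G.-C. Rota.
\newblock On the foundations of combinatorial theory {I}. {T}heory of {M}\"obius functions.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 2(4):340--368, 1964.

\bibitem{Vig}
G.~Viglietta.
\newblock History trees and their applications.
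\newblock In {\em Structural Information and Communication Complexity (SIROCCO)}, 2024.

\bibitem{YK}
M.~Yamashita and T.~Kameda.
\newblock Computing on anonymous networks: {P}art {I}. {C}haracterizing the solvable cases.
\newblock {\em IEEE Transactions on Parallel and Distributed Systems}, 7(1):69--89, 1996.

\end{thebibliography}

\end{document}
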